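# The exit measure through a characteristic boundary: Day's formula holds up to dimension three and can fail in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** A density-dependent Markov chain started in the basin of attraction of an equilibrium eventually leaves that basin. Day, for diffusions, and Pardoux and Samegni-Kepgnou, for such chains, found the large deviation rate function of the exit point. They assumed that the limit sets on the boundary lie in finitely many Freidlin–Wentzell classes. We replace this assumption by a Sard-type condition. In dimension $d\le3$ the condition is automatic, provided the noise is nondegenerate in a sense that allows extinction faces. In every dimension, we prove the formula for $C^1$ rates and a normally repelling boundary, whatever the dynamics on that boundary. Finally, we show that the formula can fail in dimension four.

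## 1. Setting and results

### 1.1 The model

Let $h_j$ be finitely many vectors of $\mathbb Z^d$ whose nonnegative combinations fill $\mathbb R^d$. Let $\beta_j:\mathbb R^d\to[0,\infty)$ be bounded and Lipschitz. The Poisson driven SDE of [12] is the Markov chain $Z$ on $\Lambda_N=N^{-1}\mathbb Z^d$ with generator
$$\mathcal L_Nf(x)=N\sum_j\beta_j(x)\big(f(x+h_j/N)-f(x)\big).$$
Let $\Phi_t$ be the flow of $b=\sum_j\beta_jh_j$, and put
$$H(x,p)=\sum_j\beta_j(x)(e^{p\cdot h_j}-1),\quad L(x,v)=\sup_p\{p\cdot v-H(x,p)\},\quad I_T(\phi)=\int_0^TL(\phi,\dot\phi)\,dt .$$
Paths $\phi$ are always absolutely continuous.

Let $O$ be bounded and open, and let $\Gamma\subset\partial O$ be compact and nonempty. Fix $D$ with $O\subset D\subset\bar O$. Put $D_N=D\cap\Lambda_N$ and $\tau=\inf\{t:Z_t\notin D\}$. We assume the following throughout.

**(A1)** There are $z_0\in O$ and $c_0>0$ such that, for all small $a>0$ and all $z\in\bar O$, the point $z^a=z+a(z_0-z)$ satisfies $B(z^a,c_0a)\subset O$.

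**(A2)** As $a\to0$, $\beta_j(z)\le(1+o(1))\beta_j(z^a)$ uniformly on $\bar O$. The function $\kappa(s)=\max_j\sup\{\log^+(1/\beta_j(z)):B(z,s)\subset O\}$ is integrable near $0$.

**(A3)** The set $\bar O\setminus\Gamma$ is forward invariant, and all its orbits converge to a point $z^*\in O$.

**(A4)** (a) The points of $D_N$ from which $Z$ can jump out of $D$ lie within distance $o(1)$ of $\Gamma$.
(b) For every $\eta>0$ there is $r>0$ such that, for large $N$ and all $x\in D_N$ with $\operatorname{dist}(x,\Gamma)\le r$,
$$P_x(\tau\le1,\ |Z_\tau-x|\le\eta)\ge e^{-N\eta}.$$

Thus the rates are positive in $O$ but may vanish on $\partial O$. Conditions (A1)–(A3) follow from the standing assumptions of [12], where $\Gamma$ is the characteristic boundary and $\kappa(s)\le s^{-\nu}$ with $\nu<1/2$.

Condition (A4) says that $\Gamma$ is the part of the boundary through which the chain can leave. Part (a) is implicit in [12], and part (b) is Lemma 4.11 there (we use the numbering of the arXiv version). We list it as a hypothesis because it depends on $D$. For example, the chain cannot cross an extinction face, so such a face must be excluded from $D$. Section 2 checks (b) in the standard cases.

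Define
$$V(x,y)=\inf\{I_T(\phi):T\ge0,\ \phi:[0,T]\to\bar O,\ \phi_0=x,\ \phi_T=y\},\qquad \bar V=\min_\Gamma V(z^*,\cdot),$$
$$S_z(y)=V(z,y)\wedge\big(V(z^*,y)-\bar V\big)\qquad(y\in\Gamma).$$
We say that **Day's formula holds** if, for all $z\in O$ and all lattice points $z_N\to z$, the laws of $Z_\tau$ under $P_{z_N}$ satisfy the large deviation principle with speed $N$ and rate function $S_z$, extended by $+\infty$ off $\Gamma$. Since $S_z$ is continuous on $\Gamma$, this implies the two-sided estimates for small balls in [12, Theorem 5.3].

### 1.2 Previous results

Write $x\sim y$ if $V(x,y)=V(y,x)=0$. The finiteness condition of Freidlin and Wentzell [8, Chapter 6] is:

**(FW)** Finitely many compact classes of $\sim$ contain all the $\omega$-limit sets in $\Gamma$.

Under (FW), Day [4] proved the formula for diffusions, and Pardoux and Samegni-Kepgnou [12] proved it for the present chains. To my knowledge these remain the most general results on the rate function of the exit point. Their proofs use an embedded chain on neighbourhoods of the finitely many classes.

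Other work treats exit times [10], or finer asymptotics for special boundaries such as a periodic orbit [2]. For the related problem of invariant measures, finiteness is still the usual hypothesis (see, for example, [9]). In that problem, Puhalskii [13] allows infinitely many equilibria, and [17] gives infinite-dimensional counterexamples.

### 1.3 New results

Let $\mathcal R$ be the set of recurrent points of $\bar O$, that is, the points that belong to their own $\omega$-limit set. By (A3), $\mathcal R\subset\Gamma\cup\{z^*\}$. Put
$$W(x,y)=\operatorname{Leb}\big([0,V(x,y)]\setminus V(x,\mathcal R)\big),\qquad S^-_z(y)=W(z,y)\wedge\big(W(z^*,y)-\bar V\big).$$
The first theorem needs no assumption on the dynamics in $\Gamma$.

**Theorem 1.** *Let $z_N\to z\in O$. Then $\tau<\infty$ almost surely for large $N$. For $G$ open and $F$ closed,*
$$\liminf_N\tfrac1N\log P_{z_N}(Z_\tau\in G)\ge-\inf_{G\cap\Gamma}S_z,\qquad \limsup_N\tfrac1N\log P_{z_N}(Z_\tau\in F)\le-\inf_{F\cap\Gamma}S^-_z .$$
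*In particular, Day's formula holds if*
$$\operatorname{Leb}V(x,\mathcal R)=0\quad\text{for every }x\in O.\tag{S}$$

Under (FW) the set $V(x,\mathcal R)$ is finite, so Theorem 1 contains the main theorem of [12]. It also covers countably many classes.

Call a jump $h_j$ *active* at $x$ if $\beta_j(x)>0$. A *noisy face* is a relatively open convex subset $P\subset\bar O$ of an affine subspace with direction $E$, such that
$$b(x)\in E\subset\operatorname{span}\{h_j:\beta_j(x)>0\}\quad\text{for all }x\in P.$$
An equilibrium is a noisy face. So is an extinction face on which the surviving species still fluctuate. Consider the following condition.

**(N)** The recurrent points at which the active jumps do not span $\mathbb R^d$ lie in countably many noisy faces.

It holds trivially when the rates are positive on $\mathcal R$.

**Theorem 2.** *Assume (N). Then (S), and hence Day's formula, holds in each of the following cases:*

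1. *$d\le3$;*
2. *$d=4$, and the set of equilibria in $\Gamma$ has zero two-dimensional Hausdorff measure $\mathcal H^2$.*

Call $\Gamma$ *repelling* if there are $T_0,r_0>0$ such that
$$\operatorname{dist}(\Phi_{T_0}x,\Gamma)\ge2\operatorname{dist}(x,\Gamma)\quad\text{for all }x\in O\text{ with }\operatorname{dist}(x,\Gamma)\le r_0 .$$

**Theorem 3.** *Let $d$ be arbitrary, and let $O$ be convex or a $C^1$ domain. Suppose that the rates are $C^1$ and positive on $\bar O$, and that $\Gamma=\partial O$ is invariant and repelling. Then Day's formula holds.*

**Theorem 4.** *There are models satisfying (A1)–(A4), with positive rates, $O=D$ an open box and $\Gamma=\partial O$ invariant, in which Day's formula fails. More precisely, for some $z\in O$ and $y\in\Gamma$,*
$$\lim_{\delta\to0}\liminf_N\tfrac1N\log P_{z_N}(|Z_\tau-y|<\delta)>-S_z(y).$$
*Such models exist:*

1. *with $d=4$, Lipschitz rates and $\Gamma$ repelling;*
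2. *for every $k\ge1$, with $d=k+3$ and $C^k$ rates.*

So the bound $d\le3$ in Theorem 2 is optimal, even for $C^1$ rates. Moreover, neither the $C^1$ regularity of the rates nor repulsion can be dropped from Theorem 3. We do not decide whether the formula can fail for $C^\infty$ rates.

**Sources of ideas.** Mollified subsolutions are standard in weak KAM theory. Levels of a subsolution that avoid the Aubry set are used as barriers in, for example, [3]. Section 4 adapts an argument of Mather and of Fathi, Figalli and Rifford [6] to Lipschitz rates, state constraints and degenerate faces. The counterexample is inspired by Whitney's arc of critical points [16] and by Mather's examples [11]. Its last step is a discrete form of Moser's estimate for the logarithm of a harmonic function.

## 2. Preliminary estimates

The letters $c,C$ denote positive constants that may change from line to line. Inequalities involving $N$ are asserted for large $N$.

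Condition (A1) has two geometric consequences.

* *Exterior balls.* If $x^a=y\in\partial O$, then $B(x,c_0a)$ misses $\bar O$. Otherwise (A1) would give $y\in O$.
* *Lipschitz boundary.* If $x,y\in\partial O$, then $y\notin B(x^a,c_0a)$ and $x\notin B(y^a,c_0a)$ for all small $a$. So, for $x,y$ near a boundary point $x_1$, the angles between $\pm(x-y)$ and $z_0-x_1$ are bounded below. Hence finitely many Lipschitz graphs cover $\partial O$.

We use two classical estimates; see [15, Chapter 5] and [8, Chapter 5].

**(LLN)** For $T,\delta>0$ there is $c>0$ such that $P_x(\sup_{t\le T}|Z_t-\Phi_tx|>\delta)\le e^{-cN}$ for all $x\in\Lambda_N$.

**(LB)** Suppose that all rates are positive along the path $\phi$, and let $\delta,\eta>0$. There is $\rho>0$ such that, for all lattice points $x$ with $|x-\phi_0|\le\rho$,
$$P_x\Big(\sup_{t\le T}|Z_t-\phi_t|<\delta\Big)\ge e^{-N(I_T(\phi)+\eta)}.$$

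*Checking (A4)(b).* By compactness, the condition is local on $\Gamma$. Near a point where all rates are positive, apply (LB) to a short segment ending in an exterior ball. Near an extinction face $\{x_1=0\}$, suppose that $D\subset\{x_1>0\}$ and that some jump with first coordinate $-1$ has rate at least $cx_1$. The chain then leaves $D$ by time $1$, using only this jump, with probability at least $(c'x_1)^{Nx_1}$. This exceeds $e^{-N\eta}$ for small $x_1$.

If $v=\sum_j\mu_jh_j$ with $\mu_j\ge0$, maximizing term by term gives
$$L(x,v)\le\sum_j\Big(\mu_j\log\frac{\mu_j}{\beta_j(x)}-\mu_j+\beta_j(x)\Big)\le\sum_j\frac{(\mu_j-\beta_j(x))^2}{\beta_j(x)},\tag{1}$$
where terms with $\mu_j=\beta_j(x)$ are zero. Every $v$ has such a representation with $\mu_j\le C|v|$.

From now on, $u=V(x_0,\cdot)$ for an arbitrary fixed $x_0\in O$.

**Lemma 5.**

1. *$V$ is finite and continuous on $\bar O\times\bar O$, and Lipschitz if the rates are positive on $\bar O$. For $x,y\in O$, the infimum defining $V(x,y)$ may be taken over paths in $O$.*
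2. *$u$ is locally Lipschitz in $O$, and $H(\cdot,\nabla u)\le0$ almost everywhere.*
3. *For fixed $T$, uniformly in $x\in D_N$ and $\ell\in\mathbb R$,*
$$P_x\big(u(Z_t)\ge\ell\text{ for some }t\le T,\ t<\tau\big)\le e^{-N(\ell-u(x))+o(N)}.\tag{2}$$

*Proof.* Let $x,y\in\bar O$ be close, and put $a=2|x-y|/c_0$. Run along the polygon
$$x\to x^a\to y^a\to y,\tag{3}$$
spending time $a$ on each side. The speed is bounded and the length is at most $C|x-y|$. The polygon lies in $O$, except possibly for its endpoints. By (A1) and (1), its action is at most $C\int_0^a(1+\kappa(c_0s/2))\,ds$, which tends to $0$ with $a$.

Let $V_O$ be the infimum over paths in $O$. The set $O$ is connected by (A1). The triangle inequality therefore shows that $V$ and $V_O$ are finite and uniformly continuous. They are Lipschitz if $\kappa$ is bounded. Extend $V_O$ continuously to $\bar O\times\bar O$; then $V\le V_O$.

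Put $\tilde u=V_O(x_0,\cdot)$. In $O$ we have $\tilde u(z+tv)-\tilde u(z)\le\int_0^tL(z+sv,v)\,ds$ for small $t$, and $L$ is continuous on $O\times\mathbb R^d$. So $\tilde u$ is locally Lipschitz. At points of differentiability, $\nabla\tilde u\cdot v\le L(\cdot,v)$ for all $v$, which means $H(\cdot,\nabla\tilde u)\le0$.

Let $\varepsilon>0$. Choose $a$ small, and then $s$ much smaller. By (A2), whenever $z\in\bar O$ and $|z'-z^a|\le s$,
$$\beta_j(z')-\varepsilon\le\beta_j(z)\le(1+\varepsilon)\beta_j(z').$$
Consequently $H(z',p)\le0$ implies
$$H(z,p)\le(1+\varepsilon)\sum_j\beta_j(z')-\sum_j\beta_j(z)\le C\varepsilon .$$
Let $w(z)$ be the mollification of $\tilde u$ at radius $s$, evaluated at $z^a$. It is smooth near $\bar O$, and we may assume $|w-\tilde u|\le\varepsilon$ on $\bar O$. Its gradient is $1-a$ times an average of the vectors $\nabla\tilde u(z')$. Since $H(z,\cdot)$ is convex and $H(z,0)=0$, we get $H(\cdot,\nabla w)\le C\varepsilon$ on $\bar O$.

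Every path in $\bar O$ from $x_0$ to $y$ thus satisfies $I_T(\phi)\ge w(y)-w(x_0)-C\varepsilon T$. Letting $\varepsilon\to0$ gives $u=\tilde u$, which proves parts 1 and 2.

Finally, Taylor's formula gives $\mathcal L_Ne^{Nw}\le CN\varepsilon\,e^{Nw}$ on $D_N$. Hence $\exp(Nw(Z_t)-CN\varepsilon t)$, stopped at $\tau$, is a supermartingale. The maximal inequality gives (2), since $\varepsilon$ is arbitrary. ∎

## 3. Proof of Theorem 1

Fix a closed ball $B\subset O$ centred at $z^*$. Put
$$\sigma=\inf\{t\ge1:Z_t\in B\},\qquad\zeta=\sigma\wedge\tau .$$
If $s<\zeta$, then $\zeta-s$ is at most the time $\zeta$ of the shifted path $Z_{s+\cdot}$. We use this whenever we apply the Markov property.

**Lemma 6.** $\sup_{x\in D_N}E_x\zeta\le e^{o(N)}$.

*Proof.* By (A3), compactness and (LLN), for every $r>0$ there are $T\ge1$ and $c>0$ such that
$$P_x(\zeta>T)\le e^{-cN}\quad\text{if }\operatorname{dist}(x,\Gamma)\ge r.\tag{4}$$
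Given $\eta>0$, take $r$ from (A4)(b). Then $P_x(\zeta\le T)\ge e^{-N\eta}$ for all $x\in D_N$. The Markov property gives $E_x\zeta\le Te^{N\eta}$. ∎

For $\ell_0<\ell_1$, define
$$\Pi_N(\ell_0,\ell_1)=\sup\big\{P_x(u(Z_t)\ge\ell_1\text{ for some }t<\zeta):x\in D_N,\ u(x)\le\ell_0\big\}.$$
The next lemma replaces the embedded chain of [4, 12].

**Lemma 7.** $\displaystyle\limsup_N\tfrac1N\log\Pi_N(\ell_0,\ell_1)\le-\operatorname{Leb}\big([\ell_0,\ell_1]\setminus u(\mathcal R)\big)$.

*Proof.* The set $\bar O$ is forward invariant, and orbits have zero action. So $u$ is nonincreasing along orbits, and constant along recurrent orbits. By Birkhoff's theorem, the closure of every forward orbit in $\bar O$ contains a recurrent point.

It follows that $u(\mathcal R)$ is compact. Indeed, if $x_n\in\mathcal R$ and $x_n\to x$, then $u$ is constant on the closure of the forward orbit of $x$, and this closure meets $\mathcal R$.

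*First suppose that $[\ell_0,\ell_1]$ misses $u(\mathcal R)$.* The compact set $A=u^{-1}[\ell_0,\ell_1]$ then contains no forward orbit. By compactness, there are $T',\delta>0$ such that every orbit starting in $A$ leaves the $\delta$-neighbourhood of $A$ by time $T'$. By (LLN), the chain stays in $A$ during $[0,nT']$ with probability at most $e^{-cnN}$. Choose $T$ such that the probability of staying in $A$ during $[0,T]$ is at most $e^{-N(\ell_1-\ell_0)}$.

Suppose that $u(Z)$ first reaches $[\ell_1,\infty)$ at a time $s<\zeta$. Consider the interval $[(s-T-1)^+,s)$. Either $u(Z)\le\ell_0$ somewhere in it, or it has length $T+1$ and $Z$ stays in $A$ throughout it. Hence, for some integer $n<\zeta$, the path $Z_{n+\cdot}$ does one of two things:

* it visits $\{u\le\ell_0\}$ and then $\{u\ge\ell_1\}$, by time $T+2$ and before leaving $D$; or
* it stays in $A$ during $[0,T]$.

By (2) and the strong Markov property, this has conditional probability at most $e^{-N(\ell_1-\ell_0)+o(N)}$ given the past at time $n$. Sum over $n$, using $\sum_nP_x(\zeta>n)\le1+E_x\zeta$. Lemma 6 then gives the claim.

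*In general,* choose intervals $[a_i,b_i]\subset[\ell_0,\ell_1]\setminus u(\mathcal R)$, finitely many and with $b_i<a_{i+1}$, whose total length is close to the measure of this set. When $u(Z)$ first reaches $[b_i,\infty)$, its value is at most $a_{i+1}$, because $u$ is uniformly continuous. The strong Markov property gives $\Pi_N(\ell_0,\ell_1)\le\prod_i\Pi_N(a_i,b_i)$. Apply the first case to each factor. ∎

*Proof of Theorem 1.* Fix $\eta>0$. Let $y\in\Gamma$ and let $G\ni y$ be open. There are $\rho,T>0$ such that
$$P_x(\tau\le T,\ Z_\tau\in G)\ge e^{-N(V(x_0,y)+\eta)}\quad\text{if }|x-x_0|\le\rho.\tag{5}$$
To see this, use Lemma 5 to choose a nearly optimal path in $O$ from $x_0$ to a point very close to $y$. Follow it using (LB), and then apply (A4)(b).

Let $\sigma_1=\sigma$ and $\sigma_{n+1}=\inf\{t\ge\sigma_n+1:Z_t\in B\}$. Put
$$M_N=\sum_{n\ge1}P_{z_N}(\sigma_n<\tau).$$
At most $T+1$ indices satisfy $\sigma_n<\tau\le\sigma_n+T$. So, if $B$ is small enough, (5) with $x_0=z^*$ gives
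$$(T+1)\,P_{z_N}(\tau<\infty,\ Z_\tau\in G)\ge M_N\,e^{-N(V(z^*,y)+\eta)}.\tag{6}$$
Take $B$ so small that (6) also holds for a minimizer of $V(z^*,\cdot)$ on $\Gamma$, and that $V(z^*,\cdot)\le\eta$ on $B$. Then
$$M_N\le e^{N(\bar V+2\eta)}.\tag{7}$$
Since $M_N<\infty$, Lemma 6 implies that $\tau<\infty$ almost surely.

Let $F$ be closed. Decomposing according to the number of $\sigma_n$ before $\tau$ gives
$$P_{z_N}(Z_\tau\in F)\le P_{z_N}(\tau\le\sigma,\ Z_\tau\in F)+M_N\sup_{x\in B\cap\Lambda_N}P_x(\tau\le\sigma,\ Z_\tau\in F).\tag{8}$$
If $F\cap\Gamma=\emptyset$, the left side vanishes by (A4)(a). Otherwise, on $\{Z_\tau\in F\}$ the point $Z_{\tau-}$ lies within $o(1)$ of $F\cap\Gamma$. Lemma 7, with $\ell_0=\eta$ and $\ell_1=\min_{F\cap\Gamma}u-\eta$, then gives
$$P_x(\tau\le\sigma,\ Z_\tau\in F)\le\exp\Big(-N\big(\min_{F\cap\Gamma}W(x_0,\cdot)-3\eta\big)\Big)\quad\text{if }V(x_0,x)\le\eta.\tag{9}$$
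This is trivial when $\ell_1\le\ell_0$. Insert (7), and (9) with $x_0=z$ and $x_0=z^*$, into (8). Letting $\eta\to0$ proves the upper bound.

For the lower bound, take $F=\mathbb R^d$ in (8). The first term on the right tends to $0$, by (A3), (A4)(a) and (LLN). The set $V(z^*,\mathcal R)$ misses $(0,\bar V)$, so $W(z^*,\cdot)\ge\bar V$ on $\Gamma$. Hence (9) gives $M_N\ge\frac12e^{N(\bar V-3\eta)}$.

Now (6) gives the lower bound with rate $V(z^*,y)-\bar V$. Estimate (5) with $x_0=z$ gives the lower bound with rate $V(z,y)$. ∎

## 4. Proof of Theorem 2

We need a lemma of Ferry (see [6, Appendix A]), and include a proof.

**Lemma 8.** *If $X\subset\mathbb R^2$ and $f:X\to\mathbb R$ satisfies $|f(x)-f(y)|\le C|x-y|^2$, then $f(X)$ is Lebesgue null.*

*Proof.* By extending $f$ to the closure and restricting to bounded pieces, we may assume that $X$ is compact. Covering by squares shows that $f$ maps null sets to null sets. So only the density points of $X$ matter.

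Fix $n$. Each density point lies in a dyadic square, of some side $s\le1$, all of whose $n^2$ congruent subsquares meet $X$. Any two points of $X$ in such a square are joined in $X$ by at most $2n$ steps, each of length at most $3s/n$. So $f$ oscillates there by at most $18Cs^2/n$. The maximal squares of this kind do not overlap and have bounded total area. Sum over them and let $n\to\infty$. ∎

**Lemma 9.** *Under (N), $\mathcal R$ is a countable union of sets $\mathcal R_n$ on each of which $|u(x)-u(y)|\le C_n|x-y|^2$.*

*Proof.* Let $x_1$ be a point of a noisy face $P$ with direction $E$. Alternatively, let $x_1$ be a point at which the active jumps span $\mathbb R^d$, and in that case put $P=\bar O$ and $E=\mathbb R^d$.

Write $v\in E$ as $\sum_jm_jh_j$, where $|m_j|\le C|v|$ and only jumps active at $x_1$ occur. Taking $\mu_j=\beta_j(z)+m_j$ in (1) gives
$$L(z,b(z)+v)\le C|v|^2\quad\text{for $z$ near $x_1$ and small }v\in E .$$

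Fix a small $t_0>0$, and let $x,y\in P$ be sufficiently close to $x_1$. Join them by a path $\phi:[0,t_0]\to P$ with speed at most $C|x-y|$. Use the segment if $P$ is a face, and the polygon (3) if $P=\bar O$.

The Lipschitz path $\psi_t=\Phi_t(\phi_t)$ stays near $x_1$. It also stays in $P$, because $b$ is tangent to a noisy face and $\bar O$ is forward invariant. Almost everywhere, $\dot\psi-b(\psi)\in E$ and
$$|\dot\psi_t-b(\psi_t)|\le\operatorname{Lip}(\Phi_t)\,|\dot\phi_t|\le C|x-y| .$$
Hence $V(x,\Phi_{t_0}y)\le C|x-y|^2$. If $y$ is recurrent, then
$$u(y)=u(\Phi_{t_0}y)\le u(x)+C|x-y|^2 .$$
If $x$ is also recurrent, we can exchange $x$ and $y$. By (N), countably many such relative neighbourhoods cover $\mathcal R$. ∎

Call a set *2-rectifiable* if, up to an $\mathcal H^2$-null set, it is covered by countably many Lipschitz images of subsets of $\mathbb R^2$. By Lemma 9, $u$ maps $\mathcal H^2$-null subsets of $\mathcal R$ to null sets. Together with Lemma 8, this shows that $u(\mathcal R\cap Y)$ is null for every 2-rectifiable set $Y$.

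If $d\le3$, then $\partial O$ is 2-rectifiable. Since $\mathcal R\subset\partial O\cup\{z^*\}$, condition (S) follows.

Let $d=4$. The equilibria contribute a null set to $u(\mathcal R)$, by hypothesis. By the slicing theorem [7, 3.2.22], the set $\partial O\cap\{x_i=t\}$ is 2-rectifiable for every $i$ and almost every $t$. For each $i$, choose a countable dense set of such $t$. Every nonconstant recurrent orbit consists of recurrent points of $\partial O$ and meets one of the chosen slices. Since $u$ is constant on that orbit, the remaining values of $u$ on $\mathcal R$ are all taken on these slices. They form a null set, and (S) follows. ∎

## 5. Proof of Theorem 3

It suffices to prove that
$$\limsup_N\tfrac1N\log\Pi_N(\ell_0,\ell_1)\le-(\ell_1-\ell_0).\tag{10}$$
Indeed, the proof of Theorem 1 then applies with $V$ in place of $W$. We show that only times of order $N$ matter, and then extend (2) to such times.

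Put $Q=\sum_j\beta_jh_jh_j^\top$. Near $\bar O$ this matrix is positive definite. There, $L(z,b(z)+v)\le C|v|^2$ for all $v$, by (1), and
$$L(z,b(z)+v)=\tfrac12v\cdot Q(z)^{-1}v+O(|v|^3)\quad\text{as }v\to0 .$$

If $Z_0=x_N\to x\in\bar O$, then $\xi^N_t=\sqrt N(Z_t-\Phi_tx_N)$ converges in law to the Gaussian process
$$d\xi_t=Db(\Phi_tx)\,\xi_t\,dt+Q(\Phi_tx)^{1/2}\,d\mathsf B_t,\qquad\xi_0=0,$$
where $\mathsf B$ is a Brownian motion. This is Kurtz's central limit theorem [5, Theorem 11.2.3]. Its proof, by the martingale central limit theorem and Gronwall's lemma, is unchanged by centring at $\Phi_tx_N$. For $t>0$ the covariance of $\xi_t$ is nonsingular. Gronwall's lemma also gives $E|\xi^N_t|^2\le C_t$, uniformly in the starting point.

### Step 1. The tail of $\zeta$

We claim that
$$\sup_{x\in D_N}P_x(\zeta>t)\le C\sqrt N\,e^{-ct}\quad\text{for all }t\ge0.\tag{11}$$
Put $s(x)=\sqrt N\operatorname{dist}(x,\Gamma)$ and $\Psi=\min(1,R/s)$, where $R$ is a large constant. Then $cN^{-1/2}\le\Psi\le1$ on $\bar O$. There are three cases.

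* Suppose $R<s(x)\le r_0\sqrt N$. Repulsion gives $s(Z_{T_0})\ge2s(x)-|\xi^N_{T_0}|$. By Chebyshev's inequality, if $R$ is large,
$$E_x\Psi(Z_{T_0})\le\frac{2R}{3s(x)}+\frac C{s(x)^2}\le\frac34\Psi(x).$$
* Suppose $s(x)\le R$, so that $\Psi(x)=1$. Since $\Gamma$ is invariant, $s(\Phi_{T_0}x)\le C$. So there is an exterior ball of radius $N^{-1/2}$ within distance $CN^{-1/2}$ of $\Phi_{T_0}x$. The central limit theorem, applied along subsequences, gives $P_x(\tau\le T_0)\ge c$ uniformly in such $x$.
* Suppose $s(x)>r_0\sqrt N$. By (4), $P_x(\zeta>T_1)\le e^{-cN}\le\frac12\Psi(x)$ for a fixed $T_1$.

In each case, for a suitable $T(x)\in\{T_0,T_1\}$,
$$E_x\big[\Psi(Z_{T(x)});\ \zeta>T(x)\big]\le(1-c)\Psi(x).$$
Iteration gives (11).

### Step 2. Mollification at scale $N^{-1/2}$

Fix $\theta\in(0,1)$ and $T\ge1$. The constants $c_\theta,C_\theta$ below do not depend on $T$ or $N$.

Put $r=(NT)^{-1/2}$ and $a=3r/c_0$. Let $\varrho$ be smooth and supported in the unit ball, with $\int\varrho^2=1$. On the $r$-neighbourhood $O_r$ of $\bar O$, define
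$$w(z)=\int u(z^a+rv)\varrho(v)^2\,dv,\qquad m(z)^2=\int|\nabla u(z^a+rv)|^2\varrho(v)^2\,dv .$$
The points $z'=z^a+rv$ lie in $O$, by (A1). The function $u$ is Lipschitz, so $w\to u$ uniformly on $\bar O$. Integration by parts and the Cauchy–Schwarz inequality give
$$|\nabla w|\le C,\qquad|D^2w|\le Cm/r,\qquad|D^3w|\le C/r^2 .$$

Let $p=\nabla u(z')$. We have $H(z',p)\le0$ and $H(z',0)=0$. Since $H(z',\cdot)$ is uniformly convex on bounded sets, $H(z',\theta(1-a)p)\le-c_\theta|p|^2$. Replacing $z'$ by $z$ changes the left side by at most $Cr|p|$. Young's inequality and averaging over $v$ give
$$H(z,\theta\nabla w(z))\le C_\theta r^2-c_\theta m(z)^2\quad\text{on }O_r.\tag{12}$$
By Taylor's formula, on $D_N$,
$$e^{-\theta Nw}\mathcal L_Ne^{\theta Nw}\le N\Big(C_\theta r^2-c_\theta m^2+\frac{Cm}{Nr}+\frac C{(Nr)^2}\Big)\le C_\theta T .$$
On $\{\tau>T\}$, put $X_N=N(w(Z_T)-w(Z_0))$. Then
$$\sup_{x\in D_N}E_x[e^{\theta X_N};\ \tau>T]\le e^{C_\theta T^2}.\tag{13}$$

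### Step 3. A bound independent of $T$

We claim that there is $A_\theta\ge1$, independent of $T$, such that
$$\limsup_N\sup_{x\in D_N}E_x[e^{\theta^2X_N};\ \tau>T]\le A_\theta.\tag{14}$$
Take starting points $x_N$ that realize the upper limit along a subsequence, with $x_N\to x$. Let $\mathcal C_0$ be the Banach space of continuous functions $g:[0,T]\to\mathbb R^d$ with $g_0=0$. The functionals
$$f_N(g)=\sup_{t\le T}\sqrt N\operatorname{dist}\big(\Phi_tx_N+g_t/\sqrt N,\ \bar O\big)$$
are 1-Lipschitz for the uniform norm and vanish at $0$. Along a further subsequence, they converge pointwise on $\mathcal C_0$ to a limit $f$.

The set $\mathcal K=\{f=0\}$ is closed. It is also convex: when $O$ is convex or $C^1$, the midpoint of two points $y,y'\in\bar O$ lies within $o(|y-y'|)$ of $\bar O$, uniformly.

The Cameron–Martin energy of $\xi$ is
$$\mathcal E(g)=\frac12\int_0^T\big|Q(\Phi_tx)^{-1/2}\big(\dot g_t-Db(\Phi_tx)g_t\big)\big|^2dt .$$
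Let $\Sigma$ be the covariance of $\xi_T$, and put
$$J(y)=\inf\{\mathcal E(g):g\in\mathcal K,\ g_T=y\},\qquad J_0(y)=\inf\{\mathcal E(g):g\in\mathcal C_0,\ g_T=y\}=\tfrac12y\cdot\Sigma^{-1}y .$$
Then $J$ is lower semicontinuous and $J\ge J_0$.

By Skorokhod's representation, assume that $\xi^N\to\xi$ uniformly, almost surely. If $\tau>T$, then $f_N(\xi^N)=0$. So $\xi\in\mathcal K$ whenever $\tau>T$ for infinitely many $N$.

Let $g\in\mathcal K$ have finite energy and satisfy $g_T=\xi_T$. The path
$$\psi_t=\Phi_tx_N+N^{-1/2}\big(g_t+\tfrac tT(\xi^N_T-\xi_T)\big)$$
joins $x_N$ to $Z_T$. It lies in $O_r$ for large $N$, because $f_N(g)\to0$. Dominated convergence gives $NI_T(\psi)\to\mathcal E(g)$. By (12) and $NTr^2=1$,
$$\theta X_N\le NI_T(\psi)+C_\theta .$$
By (13), the variables $e^{\theta^2X_N}\mathbf 1_{\{\tau>T\}}$ are uniformly integrable. The reverse Fatou lemma therefore bounds the left side of (14) by
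$$e^{C_\theta}\,E\big[e^{\theta J(\xi_T)};\ \xi\in\mathcal K\big].$$

A centred Gaussian measure with energy $\mathcal E$ gives a closed convex set $A$ mass at most $\exp(-\inf_A\mathcal E)$. Indeed, for $0<t<\inf_A\mathcal E$, separate $A$ from the compact convex set $\{\mathcal E\le t\}$ by a continuous linear functional. On $A$, this functional exceeds $\sqrt{2t}$ times its standard deviation, an event of probability at most $e^{-t}$.

Given $\xi_T=y$, the process $\xi$ is the minimizer for $J_0(y)$ plus a centred Gaussian bridge, and the energies of the two parts add. Hence
$$P(\xi\in\mathcal K\mid\xi_T=y)\le e^{J_0(y)-J(y)} .$$
Since $J\ge J_0$ and $\theta<1$,
$$E\big[e^{\theta J(\xi_T)};\ \xi\in\mathcal K\big]\le E\,e^{\theta J_0(\xi_T)}=(1-\theta)^{-d/2}.$$
This proves (14).

### Step 4. Conclusion

By (14) and the Markov property, for large $N$ and all $n$,
$$E_x\big[e^{\theta^2N(w(Z_{nT})-w(x))};\ \tau>nT\big]\le(2A_\theta)^n .$$
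Given the past at time $nT<\tau$, consider the event that $u(Z)\ge\ell_1$ at some time in $[nT,(n+1)T]$ before $\tau$. By (2), and since $\min(1,t)\le t^{\theta^2}$, its conditional probability is at most
$$\exp\big(-\theta^2N(\ell_1-u(Z_{nT}))+o(N)\big).$$
Fix $K>0$, sum over $n\le KN/T$, and use (11) at time $KN$. This gives
$$\Pi_N(\ell_0,\ell_1)\le e^{-cKN+o(N)}+(2A_\theta)^{KN/T}e^{-\theta^2N(\ell_1-\ell_0)+o(N)} .$$
Take $\limsup_N\frac1N\log$. Then let $T\to\infty$, $K\to\infty$ and $\theta\to1$, in this order. This proves (10). ∎

## 6. Proof of Theorem 4

We place a fractal arc of equilibria in the boundary. Every path between its ends has action at least a fixed constant. The chain, however, can diffuse along a thin tube around the arc at a much smaller cost.

Put $n=d-1$. In case 1, take $m=2$ and $n=3$. In case 2, take $m=k+\frac32$ and $n=k+2$. In both cases $n=\lfloor m\rfloor+1$. Assouad's theorem ([1, Proposition 4.12]; see also [14]) provides a map $\gamma:[0,1]\to\mathbb R^n$ with
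$$c|s-t|^{1/m}\le|\gamma(s)-\gamma(t)|\le C|s-t|^{1/m}.\tag{15}$$
We may assume that $K=\gamma([0,1])\subset B(0,\frac1{16})$. Write $\rho=\operatorname{dist}(\cdot,K)$.

### Step 1. A potential

**Lemma 10.** *There is $U:\mathbb R^n\to[0,\infty)$, with bounded Lipschitz gradient and of class $C^{k+1}$ in case 2, such that:*

1. *$c\rho^m\le U\le C\rho^m$ on $[-1,1]^n$;*
2. *$\partial_iU(x)=\sin\pi x_i$ for $|x|\ge\frac12$;*
3. *for some $c_*>0$, every path $\phi$ from $\gamma(0)$ to $\gamma(1)$ satisfies*
$$\mathcal A(\phi):=\int|\nabla U(\phi)|_\infty\,|\dot\phi|\,dt\ge c_* .$$

*Proof.* Take a smooth nonnegative partition of unity $(\chi_\nu)_{\nu\in\mathbb Z}$ on $\mathbb R^n\setminus K$ such that $\chi_\nu$ is supported in $\{2^{-\nu-1}\le\rho\le2^{-\nu+1}\}$ and $|D^j\chi_\nu|\le C_j2^{j\nu}$. It is obtained by mollifying indicators of slightly smaller shells and normalizing. For a large integer $M$, put
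$$U_1(x)=\sum_\nu\chi_\nu(x)\,2^{-m\nu}\Big(n+1+\sum_{i=1}^n\sin(2\pi M2^\nu x_i)\Big),$$
and let $U_1=0$ on $K$. Then $U_1$ is comparable to $\rho^m$, and $|D^jU_1|\le C_{j,M}\,\rho^{m-j}$ off $K$. So the derivatives of order less than $m$ exist and vanish on $K$, and $\nabla U_1$ is locally Lipschitz.

Use a smooth cutoff to make $U$ equal to $U_1$ on $B(0,\frac14)$, and equal to $\pi^{-1}\sum_i(2-\cos\pi x_i)$ outside $B(0,\frac12)$. This gives the regularity and properties 1 and 2.

Let $\rho(x)=s\in(0,\frac1{16}]$. We claim that
$$\mathcal A(\phi)\ge cs^m\quad\text{for every path $\phi$ from $x$ to }\partial B(x,s/2).\tag{16}$$
On this ball $U=U_1$, and only indices with $s/4\le2^{-\nu}\le3s$ occur. They lie among $\nu_0,\dots,\nu_0+3$, where $3s/2<2^{-\nu_0}\le3s$.

Consider the slabs on which $M2^{\nu_0}y_i$ is within $1/48$ of an integer. There, $\cos(2\pi M2^\nu y_i)\ge\frac12$ for all four indices. Hence, in the ball and on these slabs,
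$$\partial_iU\ge(cM-C)s^{m-1},$$
with $c,C$ independent of $M$. Fix $M\ge12\sqrt n$ such that $cM-C\ge1$.

Before it leaves the ball, the path changes some coordinate by at least $s/(2\sqrt n)$. It therefore crosses a whole slab, whose width is at least $s/(16M)$. This proves (16).

Now let $\phi$ join $\gamma(0)$ to $\gamma(1)$. If $\rho(\phi_t)=\frac1{16}$ for some $t$, then (16) gives property 3. Otherwise, fix $\varepsilon>0$ and put $y_0=\gamma(0)$. Let $y_{j+1}$ be the first later point of the path whose distance from $y_j$ is
$$\varepsilon_j=\max\big(\varepsilon,\ \rho(y_j)/2\big).$$
This procedure stops at an index $J\le\operatorname{length}(\phi)/\varepsilon$. Then $\rho(y_J)\le|y_J-\gamma(1)|<\varepsilon_J$, which forces $\varepsilon_J=\varepsilon$. Put $y_{J+1}=\gamma(1)$.

Let $\gamma(t_j)$ be a point of $K$ nearest to $y_j$. Then $|\gamma(t_{j+1})-\gamma(t_j)|\le6\varepsilon_j$. Use (15), and apply (16) to the steps with $\varepsilon_j>\varepsilon$:
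$$1\le\sum_j|t_{j+1}-t_j|\le C\sum_j\varepsilon_j^m\le C\mathcal A(\phi)+C(J+1)\varepsilon^m .$$
The last term tends to $0$ with $\varepsilon$. ∎

### Step 2. The model

Write $x=(x',x_d)$, and let $O=D=(-1,1)^n\times(0,5)$. Let $R\ge2$ be a parameter. Choose an odd Lipschitz function $g:\mathbb R\to[-1,1]$, smooth away from $0$ and positive on $(0,4)$, with
$$g(s)=R^{-m}s^{m-1}\ \text{ on }[0,\tfrac12],\qquad g=1\ \text{ on }[1,2],\qquad g(s)=-\tfrac12\sin\pi s\ \text{ on }[\tfrac72,\infty).$$
Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. The jumps are $\pm e_i$, with rates $e^{\pm F_i(x)}$, where
$$F_d=g(x_d),\qquad F_i=-\chi(x_d)\,\partial_iU(x')-(1-\chi(x_d))\sin\pi x_i\quad(i\le n).$$
These rates have the required regularity. They are bounded above and below uniformly in $R$.

The drift is $b_i=2\sinh F_i$, and every face of the box is invariant. Inside the box, $x_d\to4$; once $x_d\ge3$, also $x'\to0$. So $O$ is the basin of attraction of $z^*=(0,4)$, and (A1)–(A4) hold with $\Gamma=\partial O$.

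In case 1, the distance $s$ from any given face satisfies $\dot s\ge c_Rs$ while $s$ is small. So $\Gamma$ is repelling.

Take
$$z=(\gamma(0),1/R),\qquad y=(\gamma(1),0).$$
From now on, the constants $c,C$ do not depend on $R$.

### Step 3. The predicted rate is at least $\min(c_*,1)$

Here
$$H(x,p)=2\sum_{i=1}^d\big(\cosh(p_i+F_i)-\cosh F_i\big).$$
This vanishes at $p=-2g(x_d)e_d$. Hence $L(x,v)\ge-2g(x_d)v_d$, and a descent from $x_d=2$ to $x_d=1$ costs at least $2$. In particular $V(z^*,y)\ge2$.

Equality holds in this bound on $L$ along the reversed flow on the axis $x'=0$. By continuity of $V$, it follows that $\bar V\le2\int_4^5|g|\le1$. Therefore $V(z^*,y)-\bar V\ge1$.

A path from $z$ to $y$ that reaches $x_d=2$ also costs at least $2$. In the region $x_d\le2$, given a velocity $v=(v',v_d)$, take
$$p=\big(\nabla U+|\nabla U|_\infty\,v'/|v'|,\ 0\big),$$
with $v'/|v'|=0$ if $v'=0$. Every vector $\omega$ satisfies $\sum_i(\cosh\omega_i-1)\le\cosh|\omega|-1$, so $H(x,p)\le0$. Hence
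$$L(x,v)\ge\nabla U\cdot v'+|\nabla U|_\infty|v'| .$$
Along a path from $z$ to $y$ in this region, the first term integrates to $U(\gamma(1))-U(\gamma(0))=0$. The second integrates to at least $c_*$, by Lemma 10. We conclude that
$$S_z(y)\ge\min(c_*,1).\tag{17}$$

### Step 4. The true rate is at most $C/R$

Fix $\delta>0$, and let $q(x)=P_x(|Z_\tau-y|<\delta)$ for $x\in\Lambda_N$. Then $\mathcal L_Nq=0$ on $D_N$. In particular,
$$q(x)\ge e^{-C}q(\tilde x)\quad\text{if $x\in D_N$ and $\tilde x$ is a neighbour of $x$}.\tag{18}$$
So $q>0$ on $D_N$.

Put $r=N^{-1/m}$ and $\lambda=Rr$. Let $\varphi$ be the continuous function that vanishes outside $(0,3\lambda)$, equals $1$ on $[\lambda,2\lambda]$, and is affine on the two remaining intervals. Define
$$\mu(x)=e^{-2NU(x')}\varphi(x_d)^2\,\mathbf 1_{D_N}(x).$$

The $N+1$ balls $B(\gamma(i/N),Cr)$ cover $K$. By Lemma 10, $e^{-2NU(x')}\le C\sum_ie^{-c|x'-\gamma(i/N)|/r}$. Summing over the lattice points of $(-1,1)^n$ gives
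$$\sum_{x'}e^{-2NU(x')}\le CN(Nr)^n.\tag{19}$$

For an edge $e=(x,\tilde x)$ with $\tilde x=x+e_i/N$, put
$$\alpha=\mu(x)e^{F_i(x)},\qquad\tilde\alpha=\mu(\tilde x)e^{-F_i(\tilde x)} .$$
If both ends lie in $D_N$, also put $\Delta_e=\log q(\tilde x)-\log q(x)$. Group the terms of the identity
$$\sum_{x\in D_N}\mu(x)\frac{\mathcal L_Nq(x)}{Nq(x)}=0$$
by edges. If $\alpha\tilde\alpha=0$, the edge contributes at least $-(\sqrt\alpha-\sqrt{\tilde\alpha})^2$. Otherwise, since $2(\cosh t-1)\ge t^2$, it contributes
$$\alpha(e^{\Delta_e}-1)+\tilde\alpha(e^{-\Delta_e}-1)\ \ge\ \sqrt{\alpha\tilde\alpha}\,\Big(\Delta_e+\tfrac12\log\frac\alpha{\tilde\alpha}\Big)^2-\big(\sqrt\alpha-\sqrt{\tilde\alpha}\big)^2 .$$
Therefore
$$\sum_{e:\ \alpha\tilde\alpha>0}\sqrt{\alpha\tilde\alpha}\,\Big(\Delta_e+\tfrac12\log\frac\alpha{\tilde\alpha}\Big)^2\le\sum_e\big(\sqrt\alpha-\sqrt{\tilde\alpha}\big)^2.\tag{20}$$

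Only $O(N\lambda)$ heights $x_d$ contribute to the right side. There are three kinds of edges.

* *Horizontal edges inside the box.* Since $\nabla U$ is Lipschitz,
$$\log(\alpha/\tilde\alpha)=2N\big(U(\tilde x')-U(x')\big)-\partial_iU(x')-\partial_iU(\tilde x')=O(1/N).$$
The contribution is at most $CN^{-2}e^{-2NU(x')}$.
* *Vertical edges.* The increment of $\varphi$ is at most $(N\lambda)^{-1}$, and $|g|\le CR^{-m}\lambda^{m-1}=C(N\lambda)^{-1}$. The contribution is at most $C(N\lambda)^{-2}e^{-2NU(x')}$.
* *Edges leaving through a lateral face.* There $U\ge c$, so their total contribution is exponentially small.

At least $N\lambda/2$ lattice heights lie in $[\lambda,2\lambda]$. By (19) and (20), the horizontal edges inside the box at one of these heights satisfy
$$\sum_ee^{-2NU(x')}\Delta_e^2\le C(N\lambda)^{-2}N(Nr)^n.\tag{21}$$

Work at that height. Choose lattice points nearest to $\gamma(i/N)$, for $0\le i\le N$, and join consecutive ones by shortest lattice paths. This gives a path $\mathcal P$ made of $N$ pieces. The $i$-th piece has at most $CNr$ steps and lies within $Cr$ of $\gamma(i/N)$.

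Consider the translates $\mathcal P+v$ by horizontal lattice vectors with $|v|\le r$. There are at least $c(Nr)^n$ of them, and $e^{-2NU}\ge c$ on all of them. By the lower bound in (15), only boundedly many points $\gamma(i/N)$ lie within $Cr$ of a given edge. So the translates together use any given edge at most $CNr$ times.

By (21), some translate satisfies
$$\sum_{e\in\mathcal P+v}\Delta_e^2\le C\,\frac{Nr}{(Nr)^n}\,(N\lambda)^{-2}N(Nr)^n=\frac{Cr}{\lambda^2},$$
where edges are counted with multiplicity. This translate has at most $CN^2r$ steps. By the Cauchy–Schwarz inequality, its endpoints $x^{(0)}$ and $x^{(1)}$ satisfy
$$|\log q(x^{(1)})-\log q(x^{(0)})|\le C\Big(N^2r\cdot\frac r{\lambda^2}\Big)^{1/2}=\frac{CN}R .$$

As $N\to\infty$, we have $x^{(0)}\to(\gamma(0),0)$ and $x^{(1)}\to y$. Applying (18) along the vertical segment below $x^{(1)}$ gives $q(x^{(1)})\ge e^{-o(N)}$. Applying it along a shortest lattice path from $z_N$ to $x^{(0)}$ gives $q(z_N)\ge e^{-CN/R-o(N)}q(x^{(0)})$. Hence
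$$\liminf_N\tfrac1N\log P_{z_N}(|Z_\tau-y|<\delta)\ge-\frac CR,$$
where $C$ depends on neither $\delta$ nor $R$. Choose $R>C/\min(c_*,1)$. Comparison with (17) proves Theorem 4. ∎
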